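\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Large Spherical Rank and Projective Differential Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjecture of Schmidt, Shankar, and Spatzier that a complete
Riemannian $n$-manifold with sectional curvature at least $1$ and spherical
rank at least $n-2>0$ is covered by a round sphere or a complex projective
space. The curvature bound turns out to be unnecessary. From the curvature we
extract a $2$-form and show that it is governed by a projectively invariant
linear system. Prolongation identifies the local models as quotients of space
forms by Killing fields. It also yields the corresponding rigidity theorem for
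hyperbolic rank and finite volume.
\end{abstract}
\maketitle

\section{Introduction}
Throughout this article, $M$ is a smooth connected Riemannian manifold of
dimension $n\geq3$. Given a real number~$\kappa$, we say that $M$ has
$\kappa$-rank at least $r$ if every unit speed geodesic $\gamma$ carries $r$
linearly independent parallel normal fields $E$ with
$R(E,\dot\gamma)\dot\gamma=\kappa E$. When $\kappa$ is an upper or lower bound
for the sectional curvature, this just says that $E$ and $\dot\gamma$ span a
plane of curvature~$\kappa$. One speaks of spherical rank if $\kappa=1$ and of
hyperbolic rank if $\kappa=-1$. The unit sphere has spherical rank $n-1$.
Complex projective space, scaled so that its curvature runs from $1$ to~$4$,
has spherical rank $n-2$. Schmidt, Shankar, and Spatzier~\cite{sss1}
conjectured that, up to covering, these are the only complete manifolds with
sectional curvature at least $1$ and spherical rank at least $n-2$. We shall
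prove this conjecture.

Rank rigidity is best understood when $\kappa$ is an upper curvature bound.
Here there are the theorems of Hamenst\"adt~\cite{h} for $\kappa=-1$ and of
Shankar, Spatzier, and Wilking~\cite{ssw} for $\kappa=1$. Much less is known
otherwise. In \cite{sss1} the conjecture is verified in odd dimensions, on
spheres of dimension other than six, for K\"ahler metrics, and for metrics
obeying the Raki\'c duality principle. To our knowledge, the general
even-dimensional case has remained open. Connell, Nguyen, and
Spatzier~\cite{cns} treat hyperbolic rank for closed manifolds with curvature
between $-1$ and~$-1/4$. Without curvature bounds there are results in three
dimensions, due to Bettiol and Schmidt~\cite{bs} for $\kappa=0$ and to
Lin~\cite{l} for $\kappa=\pm1$.

We shall assume no curvature bound. Theorem~\ref{spherical} says that a complete
manifold of spherical rank at least $n-2$ is covered by the sphere or by complex
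projective space. Theorem~\ref{hyperbolic} says that a complete manifold of
finite volume and hyperbolic rank at least $n-2$ is real or complex hyperbolic.
For $n=3$ these are Lin's theorems. In higher dimensions we shall need only the
pointwise condition (\ref{almost}) below. Manifolds satisfying it are called
almost isotropic in~\cite{sss2}, where the K\"ahler ones are classified. The
local picture is given by Theorem~\ref{local}.

Our method is borrowed from Eastwood and Matveev~\cite{em}. To detect a metric
in a projective class, they use a tensor that becomes parallel after a rescaling
and a projective change of connection. This tensor satisfies a linear equation,
which they prolong to a tractor connection with curvature corrections. For us,
the r\^ole of their tensor is played by a $2$-form hidden in the curvature.

We use abstract indices, with
$(\nabla_a\nabla_b-\nabla_b\nabla_a)X^c=R_{ab}{}^c{}_dX^d$ and
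$R_{bd}=R_{ab}{}^a{}_d$, but we also write $R(u,v,w,z)$ for
$R_{abcd}u^av^bw^cz^d$ and so on. Set
$$T_{abcd}=R_{abcd}-\kappa(g_{ac}g_{bd}-g_{bc}g_{ad})
\quad\mbox{and}\quad(T_u)_{ac}=T_{abcd}u^bu^d.$$
If $M$ has $\kappa$-rank at least $n-2$, then
\begin{equation}\label{almost}
\rank T_u\leq1\quad\mbox{for every tangent vector }u.
\end{equation}
This condition has a simple algebraic meaning, for which we claim no novelty
(cf.~\cite{sss1,sss2}).

\begin{proposition}\label{normalform}
Suppose {\rm(\ref{almost})} holds. At each point where $T\neq0$ there are a sign
$\tau=\pm1$ and a $2$-form $A_{ab}$, unique up to sign, such that
\begin{equation}\label{normal}
T_{abcd}=\tau\left(2A_{ab}A_{cd}+A_{ac}A_{bd}-A_{bc}A_{ad}\right).
\end{equation}
Locally, $\tau$ is constant and $A$ may be chosen to be smooth.
\end{proposition}
\begin{proof}
Regard $T_u$ as a symmetric matrix of quadratic polynomials in~$u$. It has rank
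one and so, by Gauss's lemma, $(T_u)_{ac}=q\beta_a\beta_c$ for homogeneous
polynomials $q$ and~$\beta_a$. Since $T_u$ annihilates~$u$, we have
$\beta_au^a=0$. Hence $\beta_a$ is not constant. It is therefore linear and $q$
is constant. After rescaling, $q=3\tau$ and $\beta_a=u^bA_{ba}$ with $A$ skew.
Equivalently,
\begin{equation}\label{jacobi}
T(u,v,u,w)=3\tau A(u,v)A(u,w).
\end{equation}
The right hand side of (\ref{normal}) has the symmetries of a curvature tensor
and also satisfies~(\ref{jacobi}). This proves~(\ref{normal}), and uniqueness is
clear from~(\ref{jacobi}). Now choose local vector fields $u$ and $v$ with
$A(u,v)>0$. By~(\ref{jacobi}), the function $A(u,v)$ is smooth, as are the
$1$-forms $A(u,\cdot)$ and $A(v,\cdot)$. Contracting (\ref{normal}) with
$u^av^b$ shows that $A_{cd}$ is smooth.
\end{proof}

We put $A=0$ wherever $T=0$. We also view $A$ as a skew endomorphism by
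$g(Au,v)=A(u,v)$ and write $B_{ab}=A_{ea}A^e{}_b$, so that $B(u,u)=|Au|^2$. The
trace of (\ref{normal}) is
\begin{equation}\label{ricci}
R_{ab}=(n-1)\kappa g_{ab}+3\tau B_{ab}.
\end{equation}
In particular, $\tau B$ is a smooth tensor on the whole of~$M$.

The Bianchi identity will be used in the form
\begin{equation}\label{bianchi}
(\nabla_wR)(u,v,u,v)=(\nabla_vR)(u,w,u,v)+(\nabla_uR)(v,w,v,u).
\end{equation}
In~\cite{sss2}, the number $\kappa$ in (\ref{almost}) is allowed to vary from
point to point. In higher dimensions nothing is gained by this.

\begin{proposition}\label{schur}
If $n\geq5$ and {\rm(\ref{almost})} holds for some function~$\kappa$, then
$\kappa$ is constant.
\end{proposition}
\begin{proof}
For any unit vector~$u$, the number $\kappa$ is the second smallest eigenvalue
of $R(\cdot,u)u$ on~$u^\perp$. Hence $\kappa$ is locally Lipschitz. Where
$T\neq0$, we may choose $u$ so that this eigenvalue has multiplicity exactly
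$n-2$ nearby. Thus $\kappa$ is smooth there and Proposition~\ref{normalform}
applies.

Given a unit vector $w$ at such a point, choose unit vectors $u\perp w,Aw$ and
$v\perp w,Aw,u,Au$. By~(\ref{jacobi}), each term that $T$ contributes to
(\ref{bianchi}) has a factor $A(u,v)$, $A(u,w)$, or $A(v,w)$, and so vanishes.
What remains is $\nabla_w\kappa=0$. On the set where $T=0$, the Lipschitz tensor
$T$ has vanishing derivative almost everywhere, and (\ref{bianchi}) again gives
$\nabla_w\kappa=0$. Thus $d\kappa=0$ almost everywhere and $\kappa$ is constant.
\end{proof}

From now on, $\kappa$ is a constant and, unless we say otherwise,
(\ref{almost}) is assumed to hold.

\section{A linear system of equations}
In this section we determine the covariant derivative of~$A$. We work where
$A\neq0$. Substituting (\ref{jacobi}) into (\ref{bianchi}) gives
\begin{equation}\label{bianchiA}
\begin{split}
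A(u,v)&\bigl[2(\nabla_wA)(u,v)-(\nabla_vA)(u,w)+(\nabla_uA)(v,w)\bigr]\\
&=A(u,w)\,(\nabla_vA)(u,v)+A(v,w)\,(\nabla_uA)(v,u).
\end{split}
\end{equation}

\begin{proposition}\label{recurrent}
Suppose that $(\nabla_uA)u$ is a multiple of $Au$ whenever $Au\neq0$. Then there
is a unique smooth $1$-form $\Upsilon_a$ such that
\begin{equation}\label{key}
\nabla_aA_{bc}=\Upsilon_aA_{bc}+\Upsilon_bA_{ac}+\Upsilon_cA_{ba}.
\end{equation}
\end{proposition}
\begin{proof}
At each point, $(\nabla_uA)u=\ell(u)Au$ for a rational function~$\ell$ whose
denominator divides every component of~$Au$. These components have no common
factor, since $\rank A\geq2$. Hence $\ell$ is linear, say
$\ell(u)=2\Upsilon(u)$. The resulting $1$-form is the unique solution of an
injective linear system with smooth coefficients, and so is smooth.

Let $\chi_{abc}$ be the left hand side of (\ref{key}) minus the right. It is
skew in $bc$ and satisfies $\chi_{abc}u^au^b=0$ for all~$u$. Therefore it is
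totally skew. If we replace $\nabla A$ in (\ref{bianchiA}) by the right hand
side of~(\ref{key}), then both sides become
$$2A(u,v)\bigl[\Upsilon(v)A(u,w)-\Upsilon(u)A(v,w)\bigr].$$
Thus (\ref{bianchiA}) reduces to $4A(u,v)\chi(u,v,w)=0$. This is a polynomial
identity in $u,v,w$, and we conclude that $\chi=0$.
\end{proof}

\begin{theorem}\label{basic}
Equation {\rm(\ref{key})} holds wherever $\rank A\geq4$. If $M$ has
$\kappa$-rank at least $n-2$, then it holds wherever $A\neq0$.
\end{theorem}
\begin{proof}
We verify the hypothesis of Proposition~\ref{recurrent}. Fix a unit vector $u$
with $Au\neq0$ and let $H$ be the hyperplane orthogonal to~$Au$. For $v,w\in H$,
equation (\ref{bianchiA}) reads
$$A(v,w)\,(\nabla_uA)(u,v)=0.$$
A $2$-form of rank at least four cannot vanish on a hyperplane. In this case,
therefore, $(\nabla_uA)(u,v)=0$ for all $v\in H$, as required.

Now suppose that $M$ has $\kappa$-rank at least $n-2$ and let $\gamma$ be the
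geodesic tangent to~$u$. By~(\ref{jacobi}), the field $A\dot\gamma$ is
orthogonal to the $n-2$ given parallel fields. It is also orthogonal
to~$\dot\gamma$. Hence it spans a parallel line, again as required.
\end{proof}

As it stands, (\ref{key}) is nonlinear in the pair $(A,\Upsilon)$. Suppose,
however, that $\Upsilon_a=-\nabla_a\log\phi$ for a positive function~$\phi$.
Then (\ref{key}) implies
\begin{equation}\label{yano}
\nabla_{(a}\sigma_{b)c}=0\quad\mbox{where }\sigma_{ab}=\phi^2A_{ab}.
\end{equation}
This is the linear equation defining Killing-Yano $2$-forms. It says that
$\phi^2A\dot\gamma$ is parallel along every geodesic~$\gamma$. Our next task is
to show that $\phi$ exists and obeys a linear equation of its own.

\section{Prolongation}
Let us differentiate (\ref{key}) and use it again to eliminate~$\nabla A$:--
$$\begin{array}{rcl}
\nabla_d\nabla_aA_{bc}&=&(\nabla_d\Upsilon_a+\Upsilon_d\Upsilon_a)A_{bc}
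+(\nabla_d\Upsilon_b+\Upsilon_d\Upsilon_b)A_{ac}\\[3pt]
&&{}+(\nabla_d\Upsilon_c+\Upsilon_d\Upsilon_c)A_{ba}
+2\Upsilon_a\Upsilon_bA_{dc}+2\Upsilon_a\Upsilon_cA_{bd}.
\end{array}$$
For any tensor $Z_{ab}$, it is convenient to write
$$\langle Z\rangle_{dabc}=(Z_{da}-Z_{ad})A_{bc}
+Z_{db}A_{ac}-Z_{ab}A_{dc}+Z_{dc}A_{ba}-Z_{ac}A_{bd}.$$
With this notation, we find that
$$(\nabla_d\nabla_a-\nabla_a\nabla_d)A_{bc}=
\langle\nabla\Upsilon-\Upsilon\otimes\Upsilon\rangle_{dabc}.$$
The left hand side also equals
$-R_{da}{}^e{}_bA_{ec}+R_{da}{}^e{}_cA_{eb}$. According to~(\ref{normal}),
$$R_{da}{}^e{}_bA_{ec}=\kappa(g_{ab}A_{dc}-g_{db}A_{ac})
+\tau(2A_{da}B_{bc}-A_{ab}B_{dc}+A_{db}B_{ac})$$
and so
$$(\nabla_d\nabla_a-\nabla_a\nabla_d)A_{bc}=
\langle\kappa g-\tau B\rangle_{dabc}.$$
Therefore $\langle Z\rangle=0$, where
$$Z_{ab}=\nabla_a\Upsilon_b-\Upsilon_a\Upsilon_b-\kappa g_{ab}+\tau B_{ab}.$$
Contracting $\langle Z\rangle_{dabc}=0$ with $u^dv^au^bw^c$ gives
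\begin{equation}\label{contracted}
Z(u,u)A(v,w)+\bigl[Z(u,v)-2Z(v,u)\bigr]A(u,w)+Z(u,w)A(u,v)=0.
\end{equation}

Now suppose that $\rank A\geq4$. Given~$u$, we may choose $v$ and $w$ orthogonal
to $Au$ with $A(v,w)\neq0$, and (\ref{contracted}) shows that $Z(u,u)=0$. Thus
$Z$ is skew. Setting $w=v$ in (\ref{contracted}) now gives $4Z(u,v)A(u,v)=0$,
whence $Z=0$. Together with~(\ref{key}), we have the closed system
\begin{equation}\label{closure}\begin{array}{rcl}
\nabla_aA_{bc}&=&\Upsilon_aA_{bc}+\Upsilon_bA_{ac}+\Upsilon_cA_{ba}\\[3pt]
\nabla_a\Upsilon_b&=&\Upsilon_a\Upsilon_b+\kappa g_{ab}-\tau B_{ab}.
\end{array}\end{equation}
In particular, $\Upsilon$ is closed. If we write $\Upsilon_a=-\nabla_a\log\phi$
locally, then the second equation becomes linear:--
\begin{equation}\label{hessian}
\nabla_a\nabla_b\phi+(\kappa g_{ab}-\tau B_{ab})\phi=0.
\end{equation}
Bearing in mind~(\ref{ricci}), we have shown:--

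\begin{theorem}\label{prolonged}
Endow ${\mathbb{R}}\oplus T^*M$ with the connection
\begin{equation}\label{connection}
\left\lgroup\begin{array}c\phi\\[3pt] \mu_b\end{array}\right\rgroup\longmapsto
\left\lgroup\begin{array}c\nabla_a\phi-\mu_a\\[3pt]
\nabla_a\mu_b+\frac13\bigl((n+2)\kappa g_{ab}-R_{ab}\bigr)\phi
\end{array}\right\rgroup.
\end{equation}
Wherever $\rank A\geq4$, the form $\Upsilon$ is closed and, for any positive
local solution of $\nabla_a\phi=-\phi\Upsilon_a$, the section
$(\phi,-\phi\Upsilon_b)$ is parallel.
\end{theorem}

The point of this formulation is that (\ref{connection}) is smooth on all
of~$M$, even where $A$ degenerates. We may use it to show that no degeneration
occurs.

\begin{theorem}\label{propagation}
If $\rank A\geq4$ at one point, then $\rank A$ and $\tau$ are constant on~$M$.
The form $\Upsilon$ is then globally defined on~$M$, whilst $A$ and $\phi$ may
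be chosen globally on the universal cover.
\end{theorem}
\begin{proof}
Let $U$ be the set where $\rank A\geq4$. It is open by~(\ref{ricci}). Along a
geodesic $\gamma$ in~$U$, equation (\ref{key}) may be written as
\begin{equation}\label{transport}
(\nabla_{\dot\gamma}A)(v,w)=A(Lv,w)+A(v,Lw),\quad\mbox{where }
Lv=\tfrac12\Upsilon(\dot\gamma)v+\Upsilon(v)\dot\gamma.
\end{equation}
Hence $A$ is carried along $\gamma$ by invertible linear maps and its rank is
constant.

If $U\neq M$, there is a geodesic $\gamma:[0,1]\to M$ with
$\gamma([0,1))\subset U$ and $\gamma(1)\notin U$. Choose $A$ and $\phi>0$
continuously along $\gamma|_{[0,1)}$. By Theorem~\ref{prolonged}, both $\phi$
and $\phi\Upsilon$ have finite limits as $t\to1$. By~(\ref{ricci}), the form $A$
remains bounded.

Suppose that $\phi\to0$. The parallel field $\phi^2A\dot\gamma$ then tends to
zero, and so $A\dot\gamma$ vanishes identically. In this case
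(\ref{transport}) says that $\phi A$ is parallel along~$\gamma$. This forces $A$
to be unbounded, which it is not. Hence $\phi$ has a positive limit and
$\Upsilon$ extends continuously to $t=1$. Now (\ref{transport}) shows that $A$
has a limit of the same rank. By continuity of~$\tau B$, we conclude that
$\gamma(1)\in U$, a contradiction.

Thus $U=M$. The remaining statements follow because $A$ is unique up to sign and
$\Upsilon$, which is closed, does not depend on this sign.
\end{proof}

\begin{corollary}\label{ode}
Suppose $\rank A\geq4$ and let $f=\phi^2$. Along any unit speed
geodesic~$\gamma$, the field $fA\dot\gamma$ is parallel and
\begin{equation}\label{third}
\phi''+\kappa\phi=\tau k\phi^{-3},\qquad f'''+4\kappa f'=0,
\end{equation}
where $k$ is the constant $|fA\dot\gamma|^2$.
\end{corollary}
\begin{proof}
The first statement is (\ref{yano}) and the first equation is~(\ref{hessian}).
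Differentiating it gives $\phi'''=-\kappa\phi'-3\tau k\phi^{-4}\phi'$, and so
$\frac12f'''=\phi\phi'''+3\phi'\phi''=-4\kappa\phi\phi'$.
\end{proof}

\section{Projective invariance and the local models}
Equation (\ref{key}) has a direct meaning in projective geometry. Consider the
connection
$$\hat\nabla_a\omega_b=\nabla_a\omega_b-\Upsilon_a\omega_b-\Upsilon_b\omega_a,$$
which has the same unparameterised geodesics as~$\nabla_a$. The following is the
counterpart for $2$-forms of \cite[Theorem~2.2]{em}.

\begin{proposition}\label{parallel}
Suppose $\Upsilon_a=-\nabla_a\log\phi$. Then {\rm(\ref{key})} holds if and only
if $F_{ab}=\phi^{-1}A_{ab}$ is parallel for~$\hat\nabla_a$. In this case, $F$ is
closed.
\end{proposition}
\begin{proof}
We compute
$$\begin{array}{rcl}
\hat\nabla_aF_{bc}&=&\nabla_aF_{bc}-2\Upsilon_aF_{bc}-\Upsilon_bF_{ac}
-\Upsilon_cF_{ba}\\[3pt]
&=&\phi^{-1}\left(\nabla_aA_{bc}-\Upsilon_aA_{bc}-\Upsilon_bA_{ac}
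-\Upsilon_cA_{ba}\right).
\end{array}$$
A form that is parallel for a torsion-free connection is closed.
\end{proof}

The operator in (\ref{yano}) is projectively invariant on $2$-forms of
projective weight three, and $F=\phi^{-3}\sigma$ is just $\sigma$ written in the
scale belonging to~$\hat\nabla_a$. Since $F$ is closed, it is locally the
curvature of a line bundle. The total space of this bundle carries a metric of
constant curvature, as we now show. This is reminiscent of the construction of
symplectic connections of Ricci type by reduction~\cite{cgs}. The special case
in which $A$ is a multiple of an almost Hermitian structure goes back to
Tricerri and Vanhecke~\cite{tv}.

\begin{theorem}\label{local}
Suppose that {\rm(\ref{almost})} holds and that $\rank A\geq4$ somewhere. Then
$M$ is everywhere locally the quotient of an $(n+1)$-manifold of constant
curvature $\kappa$ by the flow of a nowhere vanishing Killing field. Either this
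manifold is Riemannian, or it is Lorentzian and the Killing field is timelike.
Conversely, every such quotient has $\kappa$-rank at least $n-2$.
\end{theorem}
\begin{proof}
Locally, a metric with a Killing field $\partial_z$ of either kind has the form
$$\tilde g=g+\tau\phi^2(dz+\omega)^2,$$
where $\tau=\pm1$ and the Riemannian metric $g$, the positive function~$\phi$,
and the $1$-form $\omega$ live on the quotient. For the moment, define
$A=\frac12\phi\,d\omega$ and $\Upsilon=-d\log\phi$, and put
$e=\phi^{-1}\partial_z$. For the horizontal lifts of vector fields $X$ and~$Y$,
the Levi-Civita connection of $\tilde g$ is given by
$$\begin{array}{ll}
\tilde\nabla_XY=\nabla_XY-A(X,Y)e,\quad&\tilde\nabla_Xe=\tau AX,\\[3pt]
\tilde\nabla_eX=\tau AX-\Upsilon(X)e,&\tilde\nabla_ee=\tau\Upsilon^\sharp.
\end{array}$$
Using the index $0$ for contraction with~$e$, its curvature is therefore
(cf.~\cite{o})
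$$\begin{array}{rcl}
\tilde R_{abcd}&=&R_{abcd}
-\tau\left(2A_{ab}A_{cd}+A_{ac}A_{bd}-A_{bc}A_{ad}\right)\\[3pt]
\tilde R_{abc0}&=&\tau\left(\nabla_aA_{bc}-\nabla_bA_{ac}
+2A_{ab}\Upsilon_c\right)\\[3pt]
\tilde R_{a0b0}&=&\tau\left(\nabla_a\Upsilon_b-\Upsilon_a\Upsilon_b\right)
+B_{ab}.
\end{array}$$
The second line vanishes if (\ref{key}) holds. The converse is also true,
because a tensor that is symmetric in $ab$ and skew in $bc$ must be zero. Hence
$\tilde g$ has constant curvature $\kappa$ if and only if (\ref{normal}) and
(\ref{closure}) hold.

Under the hypotheses of the theorem, these equations hold everywhere by
Theorem~\ref{propagation}, and Proposition~\ref{parallel} provides a local
$\omega$ with $d\omega=2F$. This proves the first statement. Conversely, on any
such quotient, $\phi^2A\dot\gamma$ is parallel along each geodesic.
By~(\ref{jacobi}), all parallel normal fields orthogonal to it lie in the kernel
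of~$T_{\dot\gamma}$.
\end{proof}

\section{Forms of rank two}
It remains to consider the possibility that $\rank A\leq2$ everywhere. In this
section we suppose that this is so, that $M$ is complete, and that the open set
$U$ where $A\neq0$ is not empty. Over~$U$, let ${\mathcal{N}}$ be the kernel
of~$A$. By~(\ref{normal}), it is also the kernel of~$T$. Its orthogonal
complement ${\mathcal{N}}^\perp$ has rank two. For a section $u$
of~${\mathcal{N}}$, define an endomorphism of ${\mathcal{N}}^\perp$ by
$$S_ux=(\nabla_xu)^\perp.$$
It depends linearly and pointwise on~$u$. Up to sign, this is the splitting
tensor, and the following facts about it are standard~\cite{f,gg}. We include a
proof for completeness.

\begin{proposition}\label{splitting}
The distribution ${\mathcal{N}}$ is integrable with complete totally geodesic
leaves. Along a geodesic with unit initial velocity $u\in{\mathcal{N}}$, the
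solution of $Y'=S_{\dot\gamma}Y$ with $Y(0)=1$ is invertible for all~$t$ and, in
a parallel frame, satisfies
$$Y''+\kappa Y=0,\qquad Y'(0)=S_u.$$
\end{proposition}
\begin{proof}
For sections $u$ and $v$ of ${\mathcal{N}}$ and arbitrary vectors $x$ and~$y$,
the Bianchi identity gives
$$\begin{array}{rcl}
0&=&(\nabla_uT)(x,y,v,\cdot)+(\nabla_xT)(y,u,v,\cdot)
+(\nabla_yT)(u,x,v,\cdot)\\[3pt]
&=&-T(x,y,\nabla_uv,\cdot).
\end{array}$$
Thus $\nabla_uv\in{\mathcal{N}}$. Hence ${\mathcal{N}}$ is integrable with
totally geodesic leaves, along which ${\mathcal{N}}^\perp$ is parallel.

Extend $\dot\gamma$ locally to a unit section $u$ of ${\mathcal{N}}$ with
$\nabla_uu=0$ and write $S=S_u$. For $x\in{\mathcal{N}}^\perp$, the equation
$R(x,u)u=\kappa x$ gives $S'+S^2+\kappa=0$, whence $Y''+\kappa Y=0$. Next, let
$x,y$ be an orthonormal basis of ${\mathcal{N}}^\perp$ and put $K=T(x,y,x,y)$.
Then
$$\begin{array}{rcl}
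0&=&(\nabla_uT)(x,y,x,y)+(\nabla_xT)(y,u,x,y)+(\nabla_yT)(u,x,x,y)\\[3pt]
&=&K'+(\tr S)K.
\end{array}$$
So $K\det Y$ is a non-zero constant for as long as $\gamma$ stays in~$U$. Now
$2K$ is the scalar curvature minus $n(n-1)\kappa$, which is continuous on $M$
and vanishes off~$U$. Since $\det Y$ is bounded on finite intervals, $\gamma$
never leaves $U$ and $\det Y$ never vanishes.
\end{proof}

If $M$ has $\kappa$-rank at least $n-2$, then Theorem~\ref{basic} tells us more.
Differentiating $A(u,\cdot)=0$ and using~(\ref{key}), we find that
$A(\nabla_xu,\cdot)=-\Upsilon(u)A(x,\cdot)$. In other words,
\begin{equation}\label{scalar}
S_ux=-\Upsilon(u)x\quad\mbox{for all }x\in{\mathcal{N}}^\perp.
\end{equation}

\begin{proposition}\label{ranktwo}
The situation of this section cannot occur in either of the following cases.
\begin{itemize}
\item $\kappa=1$, and either $n\geq4$ or the spherical rank is at least $n-2$.
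\item $\kappa=-1$, the volume is finite, and either $n\geq5$ or the hyperbolic
rank is at least $n-2$.
\end{itemize}
\end{proposition}
\begin{proof}
If $\kappa=1$, then $Y=\cos t+(\sin t)S_u$ is always invertible. Hence $S_u$ has
no real eigenvalue for any unit $u\in{\mathcal{N}}$. This
contradicts~(\ref{scalar}). If instead $n\geq4$, fix an orthonormal basis $x,y$
of ${\mathcal{N}}^\perp$ at some point. Since $\dim{\mathcal{N}}\geq2$, there is
a unit $u\in{\mathcal{N}}$ with $g(S_ux,y)=0$. Then $x$ is an eigenvector
of~$S_u$, again a contradiction.

If $\kappa=-1$, let $P$ be the unit sphere bundle of ${\mathcal{N}}$ over~$U$.
Its natural measure is finite. By Proposition~\ref{splitting}, the geodesic flow
restricts to a complete flow on~$P$. This flow preserves the unit tangent bundle
of each leaf, together with its Liouville measure, and acts in the transverse
directions by~$Y$. Its Jacobian is therefore
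$$\det\bigl(\cosh t+(\sinh t)S_u\bigr)=\tfrac14e^{2t}\det(1+S_u)+O(1)
\quad\mbox{as }t\to\infty.$$
This Jacobian is positive and its integral over $P$ does not depend on~$t$. By
Fatou's lemma, $\det(1+S_u)=0$ almost everywhere on~$P$, and hence everywhere.
Replacing $u$ by~$-u$, we see that $S_u$ has eigenvalues $1$ and~$-1$. This
contradicts~(\ref{scalar}). If instead $n\geq5$, then $\dim{\mathcal{N}}\geq3$
and there is a unit $u\in{\mathcal{N}}$ with $S_ux=0$, again a contradiction.
\end{proof}

\section{Rigidity}
We shall use the following observation twice. Suppose that $\rank A\geq4$ and
that $\Upsilon=0$. Then (\ref{closure}) says that $A$ is parallel and
$\tau B=\kappa g$. For $\kappa=\pm1$, it follows that $\tau=\kappa$ and that $A$
is a K\"ahler structure on the universal cover. By~(\ref{normal}), it has
constant holomorphic sectional curvature~$4\kappa$. A complete simply-connected
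K\"ahler manifold with this property is complex projective space if $\kappa=1$
and complex hyperbolic space if $\kappa=-1$ \cite[Chapter~IX, \S7]{kn}.

\begin{theorem}\label{spherical}
Let $M$ be a complete Riemannian manifold of dimension $n\geq3$ and spherical
rank at least $n-2$. Then its universal cover is isometric either to the unit
sphere or to complex projective space with the Fubini-Study metric of
holomorphic sectional curvature~$4$. For $n\geq4$, it suffices to assume
{\rm(\ref{almost})} with $\kappa=1$.
\end{theorem}
\begin{proof}
We may suppose that $M$ is simply-connected and that $T$ is not identically
zero. By Proposition~\ref{ranktwo} and Theorem~\ref{propagation}, we have a
globally defined $A$ of constant rank at least four and a globally defined
$\phi>0$. If $\tau=-1$, then (\ref{third}) makes $\phi$ a positive strictly
concave function along each geodesic, which is impossible on~${\mathbb{R}}$.
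Hence $\tau=1$. By~(\ref{jacobi}), the sectional curvature is at least~$1$, and
so $M$ is compact.

Let $p$ be a minimum of $\phi$ and normalise so that $\phi(p)=1$.
{From}~(\ref{hessian}) we see that $B\geq g$ at~$p$. Thus $A$ is invertible
at~$p$, and therefore everywhere. According to Corollary~\ref{ode}, along the
geodesic from $p$ with unit initial velocity~$u$,
\begin{equation}\label{profile}
f=\phi^2=\cos^2t+B(u,u)\sin^2t.
\end{equation}
Let $\lambda^2$, with $\lambda\geq1$, be the largest eigenvalue of $B$ at~$p$.
If $\lambda=1$, then $\phi$ is constant and we are done.

Suppose that $\lambda>1$. Choose a unit eigenvector $u$ for the eigenvalue
$\lambda^2$ and consider the family of geodesics
$$\gamma_\theta(t)=\exp_p(tu_\theta),\quad\mbox{where }
u_\theta=(\cos\theta)u+(\sin\theta)\lambda^{-1}Au.$$
It is $2\pi$-periodic in~$\theta$. Each $u_\theta$ is a unit eigenvector for the
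same eigenvalue, so $f=\cos^2t+\lambda^2\sin^2t$ along~$\gamma_\theta$. By
Corollary~\ref{ode},
$$E=\lambda^{-1}fA\dot\gamma_\theta$$
is a parallel unit field, and $E(0)=\partial_\theta u_\theta$.
By~(\ref{jacobi}), the Jacobi field $\partial_\theta\gamma_\theta$ is therefore
$j(t)E$, where
$$j''+\left(1+3\lambda^2f^{-2}\right)j=0,\qquad j(0)=0,\qquad j'(0)=1.$$
To solve this equation, let $s=\int_0^t\lambda f^{-1}\,dt$. Since $\phi^2s'$ is
constant and $\phi''=-\phi+\lambda^2\phi^{-3}$, we have
$$(\phi\sin2s)''=\left(\phi''-4\lambda^2\phi^{-3}\right)\sin2s
=-\left(1+3\lambda^2f^{-2}\right)\phi\sin2s.$$
Hence $j=(2\lambda)^{-1}\phi\sin2s$. At $t=\pi/2$ we have $s=\pi/2$ and
$\phi=\lambda$, and so
$$j(\pi/2)=0\quad\mbox{and}\quad j'(\pi/2)=-\lambda^{-1}.$$

It follows that $q=\gamma_\theta(\pi/2)$ is independent of $\theta$ and that the
unit vectors $v_\theta=\dot\gamma_\theta(\pi/2)\in T_qM$ satisfy
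$$\partial_\theta v_\theta=-\lambda^{-1}E=-Av_\theta.$$
In particular, $|Av_0|=\lambda^{-1}<1$. On the other hand,
$v_\theta=\exp(-\theta A)v_0$ is $2\pi$-periodic. Thus $v_0$ is a sum of
eigenvectors of $B=-A^2$ whose eigenvalues are squares of integers. None of
these integers is zero, because $A$ is invertible. Hence $|Av_0|\geq1$, a
contradiction.
\end{proof}

In particular, the conjecture of \cite{sss1} is true. Here is a consequence for
Zoll metrics.

\begin{corollary}
Let $g$ be a Riemannian metric on ${\mathbb{CP}}^m$, with $m\geq2$, all of whose
geodesics are simple closed curves of length~$\pi$. If $g$ has sectional
curvature at least~$1$, then it is isometric to the Fubini-Study metric.
\end{corollary}
\begin{proof}
By the Bott-Samelson Theorem \cite[Theorem~7.23]{b}, on such a manifold every
geodesic segment $\gamma$ of length $\pi$ has index one. For a parallel normal
field~$E$, the value of the index form on $(\sin t)E$ is
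$$-\int_0^\pi T_{\dot\gamma}(E,E)\sin^2t\,dt.$$
Since $T_{\dot\gamma}\geq0$, this is a negative semi-definite form in~$E$. It
must therefore vanish on a subspace of dimension at least $n-2$, and
$T_{\dot\gamma}$ annihilates the fields in this subspace. Thus (\ref{almost})
holds and Theorem~\ref{spherical} applies.
\end{proof}

For $\kappa\leq0$, recurrence takes the place of the periodicity used above.

\begin{proposition}\label{recurrence}
Suppose that $\kappa$ is $0$ or~$-1$, that $M$ is complete and of finite volume,
and that $\rank A\geq4$ somewhere. Then $\Upsilon=0$ and $\kappa=-1$.
\end{proposition}
\begin{proof}
By Theorem~\ref{propagation}, we may regard $\Upsilon$ as a continuous function
on the unit tangent bundle of~$M$. Along a geodesic it equals $-f'/2f$. By
(\ref{third}), the positive function $f$ is a polynomial if $\kappa=0$ and a
linear combination of $e^{2t}$, $1$, and $e^{-2t}$ if $\kappa=-1$. In either
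case, $-f'/2f$ tends to one of $-1,0,1$ as $t\to\infty$. By Poincar\'e
recurrence, $\Upsilon$ takes one of these three values almost everywhere. The
unit tangent bundle is connected and $\Upsilon$ is continuous and odd, so
$\Upsilon=0$. Finally, (\ref{closure}) gives $\tau B=\kappa g$, whence
$\kappa\neq0$.
\end{proof}

Combining this with Proposition~\ref{ranktwo} and the observation at the start
of this section, we obtain:--

\begin{theorem}\label{hyperbolic}
Let $M$ be a complete Riemannian manifold of finite volume, dimension $n\geq3$,
and hyperbolic rank at least $n-2$. Then $M$ has constant curvature~$-1$, or its
universal cover is complex hyperbolic space with holomorphic sectional
curvature~$-4$. For $n\geq5$, it suffices to assume {\rm(\ref{almost})} with
$\kappa=-1$.
\end{theorem}

\begin{corollary}
Let $M$ be complete, of finite volume, and of dimension $n\geq5$. Suppose that
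{\rm(\ref{almost})} holds for some function~$\kappa$. Then $\kappa$ is constant.
If $\kappa\neq0$, then $M$ is covered by a real or complex space form. If
$\kappa=0$, then the kernel of the curvature tensor has dimension at least $n-2$
at every point.
\end{corollary}
\begin{proof}
By Proposition~\ref{schur}, we may rescale so that $\kappa$ is $1$, $-1$,
or~$0$. Now apply Theorem~\ref{spherical}, Theorem~\ref{hyperbolic}, or
Proposition~\ref{recurrence}, respectively.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{local} shows that the global hypotheses are needed. If the circle
acts on the unit sphere in ${\mathbb{C}}^{m+1}$ with unequal positive weights
$w_0,\dots,w_m$ and $m\geq2$, then the quotient is a weighted projective space,
with $\phi^2=\sum w_i^2|z_i|^2$. Its regular part has sectional curvature at
least~$1$ and spherical rank at least $n-2$, but is not locally symmetric. The
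last step in the proof of Theorem~\ref{spherical} detects precisely the orbifold
singularities of such a space. Similarly, the quotient of real hyperbolic space
by a one-parameter group of screw motions with non-trivial rotational part is
complete and has hyperbolic rank $n-2$. It is neither real nor complex
hyperbolic, since $A\neq0$ and $\tau=1$. Thus finite volume cannot be omitted
from Theorem~\ref{hyperbolic}. For $n=3$, suitably scaled Berger spheres satisfy
(\ref{almost}) with $\kappa=1$, so the restriction $n\geq4$ in the last sentence
of Theorem~\ref{spherical} is also necessary.

We have proved nothing about spherical rank less than $n-2$. Quaternionic
projective space, for example, has spherical rank $n-4$. Its curvature is built
from three $2$-forms rather than one, and one might hope for a version of
(\ref{closure}) with values in an auxiliary vector bundle. The main obstacle
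appears to be finding a substitute for Proposition~\ref{ranktwo} when some
linear combination of these forms has small rank.

\end{document}
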